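# Density-potential mappings between hard walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness of the time-dependent potential that generates a prescribed density of $N$ interacting particles in a one-dimensional box. The density vanishes quadratically at the walls. This case lies outside the rigorous theory on the torus, and the earlier fixed-point treatment assumed a bound on a response function that we show to fail. We construct a different mapping between potentials, whose iterates converge factorially from every starting guess. The initial state only has to lie in the domain of the Hamiltonian. The potential exists for a positive time, can be continued as long as its supremum norm is integrable in time, and depends Lipschitz continuously on the data. We also show that a regular potential is determined by its density among all potentials that are square integrable in space and time. No analyticity is assumed.

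## I. Introduction

The wave function of $N$ interacting particles has too many variables to be computed for any but the smallest systems. Time-dependent density functional theory works with the one-particle density instead. It rests on two statements. For a fixed initial state the density determines the external potential (uniqueness), and a given density is produced by some potential ($v$-representability). The second statement, applied to noninteracting particles, provides the Kohn-Sham system.

Runge and Gross [1] proved uniqueness for smooth potentials that are analytic in time, and van Leeuwen [2] constructed the Taylor coefficients of the potential. Analyticity in time is a severe restriction [3,4], and on lattices it is not needed [5]. For the continuum, Ruggenthaler and van Leeuwen [6] proposed a fixed-point argument in its place. Ruggenthaler, Giesbertz, Penz and van Leeuwen [7] developed this argument in one dimension. They included densities that vanish at the boundary no faster than quadratically, quadratic decay being the behavior at a hard wall. Their theorems are conditional, since they assume that the response of the internal forces is bounded (see also [8]).

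Unconditional theorems in the continuum were obtained recently by Lauritsen, Lewin and Oldenburg, first for spatially analytic data [9] and then in Sobolev spaces [10]. These results are local in time, hold on the torus in up to three dimensions, and cover the Coulomb interaction. In [10] the initial state needs extra derivatives in the center of mass, and uniqueness holds among potentials continuous in time with values in $H^2$. Both proofs use translation invariance and a positive lower bound on the density. A hard wall destroys both properties, and this case is left open in [9].

Here we solve the hard-wall problem in one dimension for $C^2$ interactions, such as the soft-Coulomb interaction. Several of our tools are known.

- We split the wave function into one orbital and a conditional amplitude, as in the exact factorization [11].
- We describe the amplitude in a moving frame. This is Hasimoto's transformation [12], as developed for Schrödinger maps in [13–15]. The resulting nonlocal cubic equation resembles that for radial maps [13,16]. Rotating the orbitals to a fixed direction is also used, for a different equation, in [17].
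- We compare solutions through the energy of their difference, as in [10] (see [18] for weak-strong uniqueness of Schrödinger maps). The estimate is closed by an argument of Yudovich type [19].

The new steps are the reduction of the interacting problem to a Volterra fixed point, the estimates at the wall, and the observation that reflection at a wall forces rough solutions to have finite energy.

In Sec. II we define the fixed-point mapping and state the results, together with the two inequalities on which they rest. These inequalities are derived in Secs. III and IV. Section V proves uniqueness and existence. Section VI treats square-integrable potentials and the Kohn-Sham system, and Sec. VII concludes. Two lemmas are proved in the appendices.

## II. The hard-wall problem as a fixed-point problem

Let $I=(0,\pi)$, $s(x)=\sin x$ and $x_0=\pi/2$. We consider $N$ fermions or bosons, with or without spin, obeying

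$$
i\partial_t\Psi=(H_0+\hat V+\hat W)\Psi,\qquad \Psi(0)=\Psi_0. \tag{1}
$$

Here $H_0=-\frac12\sum_i\partial_i^2$ has the Dirichlet domain $\mathcal D=H^2\cap H^1_0$. Further, $\hat V=\sum_i v(t,x_i)$ with $v$ real, and $\hat W=\sum_{i<l}w(x_i-x_l)$ with $w\in C^2[-\pi,\pi]$ real and even.

A prime denotes $\partial_x$, and $\|\cdot\|_p$ is the norm of $L^p(I)$. In $L^pX$, $CX$ and $C^1X$ the first symbol refers to time. A solution of (1) is a function $\Psi\in CL^2$ of the given permutation symmetry that has $\hat V\Psi\in L^1L^2$ and satisfies Duhamel's formula. For $v\in L^1L^\infty$ the Dyson series gives exactly one solution. We say that $v$ *generates* $n$ if there is a solution with density $n$.

We use Hardy's inequalities freely. If $f$ vanishes at both walls, then

$$
\|f/s\|_{H^{k-1}}\lesssim\|f\|_{H^k},\qquad |f|\lesssim s^{1/2}\|f'\|_2 .
$$

Moreover, $f\mapsto\int_{x_0}^x f/s$ is bounded on $L^1(s^2dx)$ and on $L^2(s^2dx)$.

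### A. Failure of the response bound

The scheme of [7] iterates the force equation $-(nv')'=q[v]-\partial_t^2n$. It assumes that the linear response of $q$ obeys

$$
\|\delta q(t)\|_p^p\le C^p\int_0^t\|\delta v\|_p^p .
$$

Take one particle in the ground state of the empty box, and let $\delta v=\cos kx$ with $k\ge3$. First-order perturbation theory gives

$$
\delta n=\frac2\pi\sin x\sum_\pm\pm\sin\big((k\pm1)x\big)\frac{\cos\omega_\pm t-1}{\omega_\pm},\qquad \omega_\pm=\tfrac12k(k\pm2).
$$

The coefficient of $\cos((k+2)x)$ in $\delta q=\partial_t^2\delta n-(n\,\delta v')'$ is therefore $\omega_+(\cos\omega_+t-1)/\pi$. At $t=\pi/\omega_+$ it has size $k^2$, while $|\delta v|\le1$. Hence $C=\infty$ on every time interval, for every $p$. This is the loss of derivatives pointed out in [3], and it leads us to a different mapping.

### B. Admissible densities

For a density $n$ on $[0,T]\times I$ with $\int n\,dx=N$, put

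$$
a=n/s^2,\qquad j=-\int_0^x\partial_tn,\qquad b=j/n .
$$

We call $n$ *admissible* if

- $a\in CH^3\cap C^1H^1$ and $b\in CH^2\cap C^1L^2$;
- $a>0$ on $[0,T]\times[0,\pi]$, and $a'=0$ at the walls.

Every smooth $a$ with the second property qualifies. In Sec. VI we show that densities of interacting systems qualify as well. A state $\Psi_0\in\mathcal D$ is *compatible* with $n$ if it has density $n(0)$ and current $j(0)$.

The single orbital with density $n$ and current $j$ is

$$
g=sh,\qquad h=\sqrt a\,\exp\Big(i\int_{x_0}^xb\Big)\in CH^3\cap C^1H^1 .
$$

Since $j=O(s^3)$, we have $h'=0$ at the walls. The orbital solves $i\partial_tg=-\frac12g''+v_gg$ with

$$
v_g=\frac{i\partial_th}{h}-\frac12+\frac{h'}{h}\cot x+\frac{h''}{2h}\in CH^1 ,
$$

and $v_g$ is real by the continuity equation. We set

$$
z=g'/g,\qquad r=n'/n=2\operatorname{Re}z,\qquad \mu=v_g-(h'/h)' .
$$

Then $|z|\lesssim1/s$, $\mu\in CH^1$ and $v_g-z'=s^{-2}+\mu$.

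### C. The mapping and the main statements

We regard $\Psi$ as a function of $x=x_1$ with values in the Hilbert space $\mathfrak h$ of all remaining variables. The norm of $\mathfrak h$ is written $|\cdot|$.

An *interaction field* is a strongly measurable family $W(t,x)$ of bounded self-adjoint operators on $\mathfrak h$ that is $C^2$ in $x$ and satisfies

$$
\|W(t)\|_{C^2}:=\max_{k\le2}\sup_x\|\partial_x^kW(t,x)\|\le\Lambda:=(N-1)\|w\|_{C^2}.
$$

Time integrals and time derivatives of operators are understood in the strong sense. To such a field belongs the one-body Dirichlet problem

$$
i\partial_t\psi=-\tfrac12\psi''+(v+W)\psi,\qquad\psi(0)=\psi_0:=\sqrt N\,\Psi_0 . \tag{2}
$$

Our mapping has two parts. The first, $v\mapsto W_v$, gives the field that the other $N-1$ particles exert when they move in $v$. The second, $W\mapsto\mathcal S[W]$, gives a potential for which the solution of (2) has $|\psi|^2=n$. We define

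$$
\mathcal G[v]=\mathcal S[W_v].
$$

On an interval $[0,\tau]$ that does not depend on the potentials or fields, we will prove

$$
\|W_{v_1}(t)-W_{v_2}(t)\|_{C^2}\le C\int_0^t\|v_1-v_2\|_\infty , \tag{3}
$$

$$
\int_0^t\|\mathcal S[W_1]-\mathcal S[W_2]\|_\infty\le D\int_0^t\|W_1-W_2\|_{C^2}. \tag{4}
$$

Write $\operatorname{osc}v=\operatorname{ess\,sup}_xv-\operatorname{ess\,inf}_xv$.

**Theorem 1.** *Let $n$ be admissible on $[0,T]$ and let $\Psi_0\in\mathcal D$ be compatible with it.*

*(a) Existence. There are an interval $J$ and a potential $\tilde v\in L^1_{\rm loc}(J;L^\infty)$ that generates $n$ on $J$, with wave function in $C(J;\mathcal D)$. Either $J=[0,T]$, or $J=[0,T_*)$ with $0<T_*\le T$ and $\int_0^{T_*}\operatorname{osc}\tilde v\,dt=\infty$.*

*(b) Uniqueness. Let $v\in L^1L^\infty$ generate $n$ from $\Psi_0$ on $[0,T']$. Suppose that the kinetic energy is bounded, or that $v\in L^2L^2$. Then $[0,T']\subset J$ and $v=\tilde v+c(t)$.*

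*(c) Construction. There is $\tau>0$, depending only on $n$, $w$, $N$ and $\|\Psi_0\|_{H^2}$, such that every $v_0\in L^1(0,\tau;L^\infty)$ satisfies*

$$
\|\mathcal G^k[v_0]-\tilde v\|_{L^1L^\infty}\le\frac{(CD\tau)^k}{k!}\,\|v_0-\tilde v\|_{L^1L^\infty}.
$$

*(d) Stability. Suppose $J=[0,T]$. Then the same holds for all admissible, compatible data whose $h$ and $\Psi_0$ lie within a sufficiently small distance $\epsilon$ of the given ones, in $CH^3\cap C^1H^1$ and $H^2$ respectively. The potentials differ by $O(\epsilon)$ in $L^1(0,T;L^\infty)$.*

Part (b) covers all bounded measurable potentials. If one of the two potentials is regular, the other may be unbounded.

**Theorem 2.** *Let $\tilde v\in C^1([0,T];H^2(I))$ and $\Psi_0\in D(H_0^2)$, and suppose that the resulting density satisfies $n\ge c\,s^2$ for some $c>0$. Then $n$ is admissible. Every $v\in L^2((0,T)\times I)$ that generates $n$ from $\Psi_0$ differs from $\tilde v$ by a function of time.*

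The class in Theorem 2 contains the space $L^\infty L^2$ used for vanishing densities in [7].

## III. The interaction picture and the $\alpha$-norm

For $v\in L^1L^\infty$ let $U_v(t)$ be the propagator on $\mathfrak h$ of the particles $2,\dots,N$, including their mutual interaction. Define

$$
W_v(t,x)=U_v(t)^*\sum_{i\ge2}w(x-x_i)\,U_v(t).
$$

This is an interaction field, and it is unchanged under $v\to v+c(t)$.

If we omit $v(x_1)+\sum_{i\ge2}w(x_1-x_i)$ from the Hamiltonian, the propagator becomes $e^{it\partial_x^2/2}\otimes U_v(t)$. Duhamel's formula with respect to this propagator shows that $\Psi$ solves (1) if and only if $\psi=\sqrt N\,U_v^*\Psi$ solves (2) with $W=W_v$. The solution of (1) keeps the symmetry of $\Psi_0$, so its density is $|\psi|^2$. Thus every fixed point of $\mathcal G$ generates $n$.

Duhamel's formula also gives

$$
\|U_{v_1}(t)-U_{v_2}(t)\|\le(N-1)\int_0^t\|v_1-v_2\|_\infty .
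$$

This proves (3) with $C=2(N-1)\Lambda$.

In the spirit of [6,7] we introduce $\|v\|_\alpha=\sup_{t\le\tau}e^{-\alpha t}\int_0^t\|v\|_\infty$, an equivalent norm on $L^1(0,\tau;L^\infty)$. Once (4) is established, we obtain

$$
\|\mathcal G[v_1]-\mathcal G[v_2]\|_\alpha\le\frac{CD}{\alpha}\|v_1-v_2\|_\alpha \tag{5}
$$

on the whole space, with constants independent of $v_1$ and $v_2$.

## IV. The $\mathcal S$-mapping

Fix an interaction field $W$. We seek $\psi=gu$ with $|u|=1$ and $\langle u,u'\rangle=0$. With $y=v-v_g$, Eq. (2) becomes

$$
i\partial_tu=-\tfrac12u''-zu'+(y+W)u . \tag{6}
$$

The constraint makes $y$ depend on $|u'|^2$, which is the lost derivative. We remove the loss by expressing $u'$ in a frame that moves with $u$.

### A. The moving frame

The linear part of the resulting equation is

$$
\mathcal L=-\tfrac12\partial_x^2+s^{-2},
$$

with form domain $H^1_0$. Its form norm is equivalent to the $H^1$ norm. Put

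$$
\|\kappa\|_Y^2=\|\kappa\|_\infty^2+\int_I\frac{|\kappa|^2}{s}\,dx .
$$

At a fixed time, $\varphi\in H^1_0$ does not imply that $\varphi/s$ is bounded. After a time average it does, as Appendix A shows.

**Lemma 1.** *Let $\tau\le1$, and let $i\partial_t\varphi=\mathcal L\varphi+f$ on $[0,\tau]$, with $\varphi(0)\in H^1_0$ and $f\in L^1H^1_0$ taking values in a Hilbert space. Then*

$$
\|\varphi\|_{CH^1}+\tau^{-1/4}\Big(\|\varphi/s\|_{L^2Y}+\sup_x\|\varphi'(\cdot,x)\|_{L^2(0,\tau)}\Big)\lesssim\|\varphi(0)\|_{H^1}+\|f\|_{L^1H^1},
$$

*and $x\mapsto\varphi'(\cdot,x)\in L^2(0,\tau)$ is continuous.*

We first transform the initial state. Let

$$
u_0=\psi_0/g(0),\qquad p_0=u_0',\qquad e=u_0(x_0),\qquad\Pi=1-ee^*,
$$

where $e^*=\langle e,\cdot\rangle$. Compatibility means $|u_0|=1$ and $\langle u_0,p_0\rangle=0$. By Hardy's inequality, $gp_0=\psi_0'-z\psi_0$ lies in $H^1$, and it vanishes at the walls.

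Let $R_0$ be the unitary solution of $R_0'=(p_0u_0^*-u_0p_0^*)R_0$ with $R_0(x_0)=1$. Then $R_0e=u_0$. The function $\varphi_0=R_0^*gp_0$ takes values in $e^\perp$, and

$$
|\varphi_0|=|gp_0|,\qquad|\varphi_0'|=|(1-u_0u_0^*)(gp_0)'| . \tag{7}
$$

Hence $\varphi_0\in H^1_0$ and $M:=1+\|\varphi_0\|_{H^1}\lesssim\|\Psi_0\|_{H^2}$.

Given $f\in L^1(0,\tau;H^1_0(I;e^\perp))$, solve $i\partial_t\varphi=\mathcal L\varphi+f$ with $\varphi(0)=\varphi_0$. Define

$$
\kappa=\varphi/g,\qquad K=\kappa e^*-e\kappa^*,\qquad m=-\tfrac12\kappa'-z\kappa .
$$

Next define unitaries $Q(t,x)$ and $P(t)$ by

$$
Q'=QK,\quad Q(t,x_0)=1,\qquad i\partial_tP=PB_0+W(t,x_0)P,\quad P(0)=1,
$$

where

$$
B_0=\big(me^*+em^*-\tfrac12|\kappa|^2ee^*+\tfrac12\kappa\kappa^*\big)\big|_{x=x_0}.
$$

This operator is self-adjoint, and it is integrable in time by Lemma 1. Finally, put $R=PQ$, $F=R^*W'R$ and

$$
\begin{aligned}
\beta&=-\tfrac12|\kappa|^2-\int_{x_0}^x\big(r|\kappa|^2+\langle e,Fe\rangle\big),\\
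\Gamma&=\tfrac12\kappa\kappa^*+\int_{x_0}^x\big(r\kappa\kappa^*-\Pi F\Pi\big),\\
y&=\beta-\tfrac12|\kappa|^2,\\
\mathcal N[f]&=(\mu+\beta-\Gamma)\varphi+g\,\Pi Fe .
\end{aligned} \tag{8}
$$

We show that $\mathcal N$ has a fixed point, and then that $u=Re$ solves (6).

### B. Contraction

We have $|\varphi|\simeq s|\kappa|$ and $\|\kappa\|_2+\|s\kappa'\|_2\lesssim\|\varphi\|_{H^1}$. Also $F'=R^*W''R+[F,K]$. With $A=\beta-\Gamma$, the definitions give the pointwise bounds

$$
\|A\|\lesssim1+\|\kappa\|_Y^2,\qquad\|A'\|\lesssim1+\frac{|\kappa|}{s}\big(s|\kappa'|+|\kappa|\big),\qquad\|F'\|\lesssim1+|\kappa| .
$$

Therefore $\mathcal N[f](t)\in H_0^1(I;e^\perp)$ for almost every $t$, and

$$
\|\mathcal N[f]\|_{H^1}\lesssim(1+\|\kappa\|_Y^2)(1+\|\varphi\|_{H^1}). \tag{9}
$$

The constant depends only on $n$ and $\Lambda$. In the rest of this section constants may also depend on $M$. By Lemma 1 and (9), $\|f\|_{L^1H^1}\le1$ implies $\|\mathcal N[f]\|_{L^1H^1}\lesssim\tau^{1/2}$.

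Now take $f_1,f_2$ in this unit ball and two fields $W_1,W_2$, and denote differences by $\delta$. Put

$$
Z=1+\|\kappa_1\|_Y+\|\kappa_2\|_Y,\qquad d=\|\delta\varphi\|_{H^1}+\|\delta P\|+\|\delta W\|_{C^2}.
$$

Unitarity gives $\|\delta Q\|\le\|\delta\kappa\|_1$. Consequently $\|\delta F\|_\infty+\|\delta F'\|_2\lesssim d$, and

$$
\|\delta A\|+|\delta y|\lesssim Z\|\delta\kappa\|_Y+d,
$$

$$
\|\delta A'\|\lesssim d+\frac{|\delta\kappa|}{s}\big(s|\kappa_1'|+|\kappa_1|+|\kappa_2|\big)+|\kappa_2||\delta\kappa'| .
$$

Inserting these bounds in $\delta(A\varphi)=\delta A\,\varphi_1+A_2\,\delta\varphi$, we obtain

$$
\|\delta\mathcal N\|_{H^1}+\|\delta y\|_\infty\lesssim Z\|\delta\kappa\|_Y+Z^2\|\delta\varphi\|_{H^1}+d .
$$

Lemma 1 gives $\int_0^\tau Z^2\lesssim\tau^{1/2}$. Together with unitarity it also gives

$$
\|\delta P(t)\|\le\int_0^t\big(\|\delta B_0\|+\|\delta W\|_{C^2}\big)\lesssim\int_0^t\big(\|\delta f\|_{H^1}+\|\delta W\|_{C^2}\big).
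$$

Applying Lemma 1 to $\delta\varphi$, we conclude that for every $t\le\tau$

$$
\int_0^t\big(\|\delta\mathcal N\|_{H^1}+\|\delta y\|_\infty\big)\lesssim\tau^{1/2}\int_0^t\|\delta f\|_{H^1}+\int_0^t\|\delta W\|_{C^2}. \tag{10}
$$

Choose $\tau\le\min(1,T)$ small in terms of $n$, $\Lambda$ and $M$. Then $\mathcal N$ is a contraction of the unit ball for every $W$. At its fixed point we define

$$
\mathcal S[W]=v_g+y\in L^1L^\infty .
$$

For two fixed points we have $\delta f=\delta\mathcal N$, so the first term on the right of (10) can be absorbed. This proves (4).

### C. Reconstruction of the wave function

At the fixed point, the relation $v_g-z'=s^{-2}+\mu$ turns the equation for $\varphi=g\kappa$ into

$$
i\partial_t\kappa=m'+(\beta-\Gamma)\kappa+\Pi Fe .
$$

Differentiating (8) gives

$$
0=\beta'-2\operatorname{Re}\langle\kappa,m\rangle+\langle e,Fe\rangle,\qquad0=\Gamma'+\kappa m^*+m\kappa^*+\Pi F\Pi .
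$$

Let $B=me^*+em^*+\beta ee^*+\Gamma$, so that $B(t,x_0)=B_0$. The three identities are the blocks, with respect to $\mathbb Ce\oplus e^\perp$, of the self-adjoint identity

$$
i\partial_tK=B'+[K,B]+F, \tag{11}
$$

which thus holds in distributions on $(0,\tau)\times I$.

Mollify (11) in time, and let $Q_\varepsilon'=Q_\varepsilon K^\varepsilon$ with $Q_\varepsilon(t,x_0)=1$. Then

$$
\begin{aligned}
\big(i(\partial_tQ_\varepsilon)Q_\varepsilon^*\big)'&=Q_\varepsilon(i\partial_tK^\varepsilon)Q_\varepsilon^*\\
&=(Q_\varepsilon B^\varepsilon Q_\varepsilon^*)'+Q_\varepsilon\big(F^\varepsilon+[K,B]^\varepsilon-[K^\varepsilon,B^\varepsilon]\big)Q_\varepsilon^* .
\end{aligned}
$$

We integrate from $x_0$, where $B^\varepsilon=B_0^\varepsilon$ by the continuity statement in Lemma 1. The difference of commutators tends to zero in $L^1_{\rm loc}$, because $K$ is continuous and $B$ is locally integrable. In the limit,

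$$
i\partial_tQ=QB-B_0Q+\Big(\int_{x_0}^xQFQ^*\Big)Q .
$$

Since $RFR^*=W'$, this and the equation for $P$ give $i\partial_tR=RB+WR$.

Now let $u=Re$. Then

$$
|u|=1,\qquad u'=R\kappa\perp u,\qquad u''=R(\kappa'-|\kappa|^2e).
$$

Hence $i\partial_tu=R(m+\beta e)+Wu$ is exactly (6). Also $R(0)=R_0$, since both solve the same equation in $x$, so $u(0)=u_0$.

For $\psi=gu$ we have

$$
\psi''=g''u+2g'R\kappa+gR(\kappa'-|\kappa|^2e),
$$

and every term lies in $CL^2$. Thus $\psi\in C(H^2\cap H^1_0)$ solves (2) with $v=\mathcal S[W]$, and $|\psi|^2=n$.

For later use we note that $\theta=1+|\varphi'|+|\kappa|\in L^\infty L^2$ satisfies

$$
|\psi''|\lesssim\theta,\qquad s|y'|\lesssim(1+\|\kappa\|_\infty)\,\theta,\qquad\sup_x\int_0^\tau\theta^2dt<\infty . \tag{12}
$$

## V. Uniqueness and existence of the potential

Inequality (5) makes the fixed point of $\mathcal G$ unique. We must still show that every potential generating $n$ is, up to a gauge, a fixed point. For rough potentials this requires the following lemma, proved in Appendix B.

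**Lemma 2.** *Let $\psi$ solve (2) on $[0,T']$ with $|\psi|^2=n$ admissible. Assume that (i) $v\in L^2L^2$, or (ii) $v\in L^1L^\infty$ and $\psi\in L^\infty H^1_0$. Then $\psi\in L^\infty H^1_0$ and its current is $j$. With $u=\psi/g$, $p=u'$ and $y=v-v_g$,*

$$
y=c(t)-|p|^2-\int_{x_0}^x\big(r|p|^2+\langle u,W'u\rangle\big), \tag{13}
$$

*where $|c|\lesssim1+\|v\|_1$ and $\|p\|_Y^2\lesssim1+\operatorname{osc}v$. The kinetic energy is absolutely continuous, and*

$$
\frac{d}{dt}\,\frac12\|\psi'\|_2^2=\int_I\big(vj'+\operatorname{Im}\langle\psi',W'\psi\rangle\big). \tag{14}
$$

*The same holds for $\psi=\sqrt N\,\Psi$ and $W(x)=\sum_{i\ge2}w(x-x_i)$ if $\Psi$ solves (1).*

### A. Comparison of two solutions

**Proposition.** *If $v\in L^1L^\infty$ and the solution of (2) is as in Lemma 2, then $v=\mathcal S[W]+c(t)$ on $[0,\min(\tau,T')]$.*

*Proof.* Let $\tilde\psi$ and $\tilde v=\mathcal S[W]$ be the solution of Sec. IV. It satisfies (13) with $c=0$, and after a gauge transformation so does $v$. In this proof $H_0=-\frac12\partial_x^2$, and $(\cdot,\cdot)$ is the scalar product of $L^2(I;\mathfrak h)$, read as a quadratic form where necessary. Put

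$$
\delta\psi=\psi-\tilde\psi,\qquad\mathcal E=\tfrac12\|\delta\psi'\|_2^2 .
$$

We have $\tilde\psi\in CH^2$ and $(v+W)\psi\in L^1L^2$. We also have $\psi\in L^\infty H^1_0$ and, by (12), $(\tilde v+W)\tilde\psi\in L^1H^1_0$. A spectral cutoff of $H_0$ and dominated convergence therefore give

$$
\frac d{dt}\operatorname{Re}(\psi,H_0\tilde\psi)=\operatorname{Im}(H_0\tilde\psi,(v+W)\psi)+\operatorname{Im}(H_0\psi,(\tilde v+W)\tilde\psi).
$$

Both solutions carry the current $j$, so

$$
\int vj'=2\operatorname{Im}(H_0\tilde\psi,v\tilde\psi),\qquad\int\tilde vj'=2\operatorname{Im}(H_0\psi,\tilde v\psi).
$$

Combining these identities with (14) for both solutions yields

$$
\dot{\mathcal E}=-2\operatorname{Im}\big(H_0\tilde\psi,(v-\tilde v)\delta\psi\big)+\operatorname{Im}\big(\delta\psi',(\tilde v'+W')\delta\psi\big). \tag{15}
$$

Let $Z=1+\|p\|_\infty+\|\tilde p\|_\infty$, which is square integrable in time by Lemma 2. Since $g\,\delta p=\delta\psi'-z\,\delta\psi$, Hardy's inequalities and (13) give

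$$
\|s\,\delta p\|_2+\|\delta u\|_2\lesssim\mathcal E^{1/2},\qquad\|s(v-\tilde v)\|_2\lesssim Z\mathcal E^{1/2}.
$$

The terms of (15) containing $v_g'$ and $W'$ are $O(\mathcal E)$. For the others we use (12) and find

$$
\dot{\mathcal E}\lesssim\mathcal E+Z\mathcal E^{1/2}\|\theta\,\delta u\|_2 .
$$

We have both $|\delta u|\le2$ and $|\delta u|^2\lesssim\mathcal E/s$. For $0<\lambda<\frac12$ it follows that

$$
\|\theta\,\delta u\|_2^2\lesssim\xi^2+\mathcal E\eta^2,\qquad\xi^2=\int_{s<\lambda}\theta^2,\qquad\eta^2=\int_{s>\lambda}\frac{\theta^2}{s}.
$$

Thus $\dot{\mathcal E}\lesssim\xi^2+(Z^2+Z\eta)\mathcal E$. By (12), $\int\xi^2dt\lesssim\lambda$ and $\int\eta^2dt\lesssim\ln(1/\lambda)$. Gronwall's lemma with $\mathcal E(0)=0$ gives

$$
\mathcal E\lesssim\lambda\exp\big(C'\sqrt{\ln(1/\lambda)}\big).
$$

Letting $\lambda\to0$, we obtain $\psi=\tilde\psi$. Then (13) gives $v=\tilde v$. ∎

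### B. Proof of Theorem 1

*Local existence and (c).* For $\alpha>CD$, inequality (5) and Banach's theorem give a unique fixed point $\tilde v$ of $\mathcal G$ on $[0,\tau]$. By Sec. III it generates $n$. Iterating (3) and (4) gives the factorial bound.

The wave function is continuous with values in the domain of $\partial_1^2$. By symmetry the same holds in every coordinate, so it lies in $C\mathcal D$.

*Continuation and (a).* The state at time $\tau$ is again compatible, so the construction can be repeated. The length of a step is controlled by the form norm $M(t)=\|\mathcal L^{1/2}\varphi(t)\|_2$. Relation (7) holds at every time and shows that $M(t)$ depends neither on the frame nor on $U_v$. In particular it does not jump at a restart.

Since $e^{-it\mathcal L}$ preserves the form norm, (9) and Lemma 2 give

$$
M(t)\le M(0)+C'\int_0^t(1+\operatorname{osc}\tilde v)(1+M).
$$

If the steps do not reach $T$, they accumulate at some $T_*$ and $M$ is unbounded. Gronwall's lemma then forces $\int_0^{T_*}\operatorname{osc}\tilde v=\infty$.

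*Part (b).* The Proposition with $W=W_v$ gives $v-c=\mathcal G[v]=\mathcal G[v-c]$ on the first step. Hence $v-c=\tilde v$ there. The same argument applies to each later step. If $[0,T']$ were not contained in $J$, we would have $\int_0^{T_*}\operatorname{osc}\tilde v=\int_0^{T_*}\operatorname{osc}v<\infty$, contradicting (a).

*Part (d).* Consider one step for two sets of data at distance $\epsilon$. Rotate the second problem by a constant unitary $1+O(\epsilon)$ on $\mathfrak h$, so that the vectors $e$ agree. This does not change its potential.

The initial values $\varphi_0$ then differ by $O(\epsilon)$ in $H^1$. The coefficients $h^{\pm1}$, $z$ and $r$ differ by $O(\epsilon)$ in $CH^2$, and $\mu$ and $v_g$ by $O(\epsilon)$ in $CH^1$. The estimates leading to (3), (10) and (4) therefore acquire an additional term $O(\epsilon)$.

Gronwall's lemma gives $\|\delta v\|_{L^1L^\infty}+\|\delta f\|_{L^1H^1}\lesssim\epsilon$. The formula for $\psi''$ in Sec. IV C and the bound on $\delta U_v$ then give $\|\delta\Psi\|_{CH^2}\lesssim\epsilon$. The reference solution is bounded in $\mathcal D$, so for small $\epsilon$ finitely many steps of a fixed length cover $[0,T]$. ∎

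## VI. Square-integrable potentials and the Kohn-Sham system

*Proof of Theorem 2.* We use a theorem of Phillips [20]. Let $A$ generate a strongly continuous group on a Banach space $X$, and let $B(t)$ be a strongly $C^1$ family of bounded operators. Then the solution of $\dot x=(A+B(t))x$ with $x(0)\in D(A)$ lies in $C^1X\cap C\,D(A)$.

Multiplication by $\tilde v(t,x_i)$ and by $w(x_i-x_l)$ is bounded on $X=\mathcal D$. The solution $\tilde\Psi$ belonging to $\tilde v$ therefore lies in $C^1\mathcal D\cap C\,D(H_0^2)$. As an $\mathfrak h$-valued function, $\tilde\psi=\sqrt N\,\tilde\Psi$ lies in $CH^4\cap C^1H^2$, with $\tilde\psi=\tilde\psi''=0$ at the walls.

Hence $\chi=\tilde\psi/s\in CH^3\cap C^1H^1$, with $\chi'=0$ at the walls. Since $a=|\chi|^2\ge c$ and $b=\operatorname{Im}\langle\chi,\chi'\rangle/a$, the density is admissible. Moreover, $\tilde p$ is bounded and $|(H_0\tilde\Psi)(x)|\lesssim s$.

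Let $\Psi$ be a solution with potential $v\in L^2L^2$ and density $n$. Lemma 2 applies to $\psi=\sqrt N\,\Psi$. We gauge $v$ so that the functions $c$ in (13) agree, and put

$$
\mathcal E=(\delta\Psi,H_0\delta\Psi)=\tfrac12\|\delta\psi'\|_2^2 .
$$

The derivation of (15) carries over with the $N$-body operators in place of $-\frac12\partial_x^2$, $v$, $\tilde v$ and $W$. The second term of (15) is now $O(\mathcal E)$, because $\tilde v'$ and $w'$ are bounded. Using permutation symmetry in the first term, we get

$$
\dot{\mathcal E}\lesssim\mathcal E+\int_Is^2|v-\tilde v|\,|\delta u| .
$$

By (13),

$$
|v-\tilde v|\lesssim f+\Big|\int_{x_0}^x\frac fs\Big|+\|\delta u\|_1,\qquad f=|\delta p|^2+|\delta p| .
$$

For the part $|\delta p|^2$ we use $|\delta u|\le2$ and Hardy's inequality in $L^1(s^2dx)$. For the rest we use the Cauchy-Schwarz inequality and Hardy's inequality in $L^2(s^2dx)$. The result is $\dot{\mathcal E}\lesssim\mathcal E$. Thus $\Psi=\tilde\Psi$, and $v=\tilde v$ by (13). ∎

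**Corollary.** *Let $n$ be the density of an interacting fermion system as in Theorem 2. Every compatible Slater determinant in $\mathcal D$ has a Kohn-Sham potential that reproduces $n$ for a positive time, with properties (a)–(d). Such determinants exist.*

*Proof.* Apply Theorem 1 with $w=0$. For the last claim take Harriman's orbitals [21],

$$
N^{-1/2}g(0)\,e^{ik\vartheta},\qquad\vartheta=\frac{2\pi}N\int_0^xn(0),\qquad k=-\tfrac{N-1}2,\dots,\tfrac{N-1}2 ,
$$

all with the same spin. They are orthonormal and lie in $H^2\cap H^1_0$. Their total density is $n(0)$ and their total current is $j(0)$. ∎

Every eigenstate of the Hamiltonian with potential $\tilde v(0)$ lies in $D(H_0^2)$, by the eigenvalue equation. If its density is bounded below by a positive multiple of $s^2$, such a bound persists for a positive time. The corollary then covers the usual situation in which this state is driven by a dipole field $E(t)x$ with $E\in C^1$.

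## VII. Discussion and Conclusion

For the box, the conditional existence and uniqueness statements of [7] can be replaced by theorems whose hypotheses concern only the data. Instead of iterating the internal force, whose response is unbounded, we iterate the field of the other particles, whose response is bounded in operator norm. The lost derivative is then confined to a one-body problem, where the moving frame removes it. Each evaluation of $\mathcal G$ is itself a geometrically convergent iteration.

The wall plays two roles. It makes the nonlinearity singular, which is overcome by the time average in Lemma 1. It also fixes the one-body density matrix along a line, which is why uniqueness extends to potentials without any smoothness.

Unlike [9,10], our results are restricted to one dimension and to regular interactions. Existence on a prescribed interval $[0,T]$ is proved only near data for which it is already known. Whether $T_*$ can be finite remains open. Near a wall, Eq. (6) has the form of a radial Schrödinger map in three dimensions, which is supercritical for the energy.

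## Appendix A: Proof of Lemma 1

Let $\mathcal A=\partial_x-\cot x$. Then $\mathcal A^*\mathcal A=-\partial_x^2-1$ and $\mathcal A\mathcal A^*=2\mathcal L-1$. With $D_k=\sin kx/\sin x$, the functions

$$
e_k=c_k\,\mathcal A\sin kx=c_k\,sD_k',\qquad c_k^2=\frac{2}{\pi(k^2-1)},\qquad k\ge2,
$$

are thus orthonormal eigenfunctions of $\mathcal L$ with eigenvalues $k^2/2$. They are complete. Indeed, a function orthogonal to all of them is orthogonal to $\mathcal AH^1_0$, hence is a multiple of $1/s\notin L^2$.

The function $D_k$ is a sum of $k$ exponentials with frequencies below $k$, and $D_k'$ vanishes at the walls. So $|D_k''|\le k^3$ and $|D_k'|\lesssim k^3s$. For $ks\ge1$, direct differentiation gives $|D_k'|\lesssim k/s$ and $|D_k''|\lesssim k^2/s$. For $G_k=e_k/(ks)$ we obtain

$$
|G_k|\lesssim\min\Big(ks,\frac1{ks}\Big),\qquad|G_k'|\lesssim\frac1s,\qquad|e_k'|\lesssim k . \tag{A1}
$$

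We also need an inequality of Ingham's type [22]. For vectors $b_k$,

$$
\int_0^\tau\Big|\sum_kb_ke^{-ik^2t/2}\Big|^2dt\lesssim\tau^{1/2}\sum_k|b_k|^2 . \tag{A2}
$$

For the terms with $k\le\tau^{-1/2}$ this is the Cauchy-Schwarz inequality. The remaining frequencies are separated by more than $\tau^{-1/2}$. Their exponentials are therefore orthogonal on $\mathbb R$ for the weight $\operatorname{sinc}^2(t/(2\sqrt\tau))$. This weight is bounded below on $[0,\tau]$ and has integral $2\pi\sqrt\tau$.

First let $f=0$, and let $\varphi=\sum_kk^{-1}a_ke_ke^{-ik^2t/2}$ be a finite sum, so that $\sum|a_k|^2\simeq\|\varphi(0)\|_{H^1}^2$. The bound on $\varphi'(\cdot,x)$ follows from (A1) and (A2).

Split $\varphi/s=\sum_m\Phi_m$, where $\Phi_m$ contains the modes $2^m\le k<2^{m+1}$. Let $A_m$ be the $\ell^2$ norm of the corresponding $a_k$. On $I_l=\{2^{-l-1}\le s\le2^{-l}\}$ we have $|G_k|\lesssim2^{-|m-l|}$ and $|G_k'|\lesssim2^l$. Inserting (A2) in

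$$
\sup_{I_l}|\Phi_m|^2\lesssim\int_{I_l}\big(2^l|\Phi_m|^2+|\Phi_m||\Phi_m'|\big)dx
$$

gives $\int_0^\tau\sup_{I_l}|\Phi_m|^2dt\lesssim\tau^{1/2}2^{-|m-l|}A_m^2$. Young's inequality for sequences now yields

$$
\begin{aligned}
\|\varphi/s\|_{L^2Y}^2&\lesssim\sum_l\int_0^\tau\sup_{I_l}|\varphi/s|^2dt\\
&\lesssim\tau^{1/2}\sum_l\Big(\sum_m2^{-|m-l|/2}A_m\Big)^2\lesssim\tau^{1/2}\sum_mA_m^2 .
\end{aligned}
$$

The case $f\ne0$ follows from Duhamel's formula and Minkowski's inequality. Finite sums are dense. For them $x\mapsto\varphi'(\cdot,x)$ is continuous, and this property passes to the uniform limit. ∎

## Appendix B: Proof of Lemma 2

Extend $\psi$ and $j$ as odd functions, and $v$, $W$, $n$ as even functions, to $\mathbb R/2\pi\mathbb Z$. In $x$, the function $n$ is then $C^2$, $j$ is $C^1$ and $W$ is Lipschitz. Write $f_\pm=f(X\pm\rho)$ and $\Delta f=f_+-f_-$.

The density matrix $\gamma=\langle\psi_-,\psi_+\rangle$ obeys, in distributions,

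$$
i\partial_t\gamma=-\tfrac12\partial_X\partial_\rho\gamma+\Theta,\qquad\Theta=\langle\psi_-,\Delta(v+W)\,\psi_+\rangle . \tag{B1}
$$

This is the only form of the equation that we use. It also holds for $\psi=\sqrt N\,\Psi$, because the terms acting only on particles $2,\dots,N$ cancel from $\gamma$.

On $\rho=0$ we have $\gamma=n(X)$. On $X=0$, oddness gives $\gamma=-n(\rho)$. Integrating (B1) over a rectangle, we get

$$
\gamma(X,\rho)=n(X)-n(\rho)+2\int_0^X\!\!\int_0^\rho(\Theta-i\partial_t\gamma). \tag{B2}
$$

This holds for almost all $(X,\rho)$, weakly in time. To justify it, mollify both factors $\psi$ with the same even kernel and pass to the limit in $L^1$.

With $\sigma=\operatorname{Im}\gamma$, the real part of (B2) reads

$$
\tfrac12|\Delta\psi|^2=\tfrac12(n_++n_-)-n(X)+n(\rho)-2\int_0^X\!\!\int_0^\rho(\operatorname{Re}\Theta+\partial_t\sigma), \tag{B3}
$$

where

$$
\operatorname{Re}\Theta=\Delta v\,\big(n+O(\rho^2)-\tfrac12|\Delta\psi|^2\big)+\operatorname{Re}\langle\psi_-,\Delta W\psi_+\rangle .
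$$

Since $\psi$ is bounded, $|\sigma|+|\Delta\psi|^2\lesssim|\Delta\psi|$. Shifting the integration variable shows that, as $\rho\to0$,

$$
\frac1{2\rho}\int_0^Xn\,\Delta v\longrightarrow vn-\int_0^Xvn'\quad\text{in }L^1(dX), \tag{B4}
$$

and that the left side has $L^1$ norm $O(\|v\|_1)$.

*Finite energy in case (i).* Let $\zeta(t)$ be smooth, with $\zeta(T')=0$ and $\zeta>0$ on $[0,T')$. Put

$$
S(\rho)=\sup_{0<\rho'\le\rho}\int\zeta^2\,\|\Delta\psi\|_2^2\,dt,
$$

where $\Delta$ is taken at $\rho'$. This quantity is finite.

Integrate (B3) over $X$ and against $\zeta^2dt$, and move $\partial_t$ onto $\zeta^2$. The explicit density terms, the term in (B4) and the $W$ term contribute $O(\rho^2)$. So does the boundary term at $t=0$, because $\psi_0\in H^1_0$. The remaining terms are bounded by a constant times

$$
\int_0^\rho d\rho'\int\big(\zeta^2\|v\|_2+|\zeta\dot\zeta|\big)\|\Delta\psi\|_2\,dt\lesssim\rho\,S(\rho)^{1/2}.
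$$

Thus $S\lesssim\rho^2+\rho S^{1/2}$, which gives $S\lesssim\rho^2$. Therefore $\psi\in L^2_{\rm loc}([0,T');H^1_0)$.

*Current and force balance.* Divide the imaginary part of (B2) by $\rho$ and let $\rho\to0$. Since $\Theta\to0$ in $L^1$, we find $\operatorname{Im}\langle\psi,\psi'\rangle=j$. Hence $\langle u,p\rangle=0$ and $|\psi'|^2=|g'|^2+n|p|^2$.

Next divide (B3) by $\rho^2$ and let $\rho\to0$. The term $\Delta v\,|\Delta\psi|^2$ drops out by dominated convergence, since

$$
\rho^{-1}\int|\Delta v||\Delta\psi|^2\lesssim\|v\|_2\|\psi'\|_2\|\Delta\psi\|_\infty .
$$

With (B4) we obtain

$$
|\psi'|^2+vn-\int_0^x\big(vn'-\langle\psi,W'\psi\rangle\big)=\tfrac14\big(n''(x)+n''(0)\big)-\int_0^x\partial_tj .
$$

The right side depends on $n$ alone, and the same identity holds for $g$ with potential $v_g$ and $W=0$. Subtracting the two gives

$$
n\,(|p|^2+y)=\int_0^x\big(yn'-\langle\psi,W'\psi\rangle\big). \tag{B5}
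$$

By reflection, the lower limit may be replaced by $\pi$. Differentiating (B5) gives (13), and evaluating it at $x_0$ bounds $c$.

Equation (B5) is unchanged when a constant is added to $y$. Since $|n'|\lesssim s$ and $n\simeq s^2$, it implies

$$
\|p\|_\infty^2\lesssim1+\operatorname{osc}v,\qquad\|\psi'\|_4^2\lesssim1+\|v\|_2 . \tag{B6}
$$

Near each wall $r$ has a fixed sign and $|r|\simeq1/s$. So (13) and (B6) also give $\int|p|^2/s\lesssim1+\operatorname{osc}v$.

*Energy identity.* All integrals are now over the circle. Let $E_\rho=\int|\Delta\psi|^2/(8\rho^2)$. By (B1),

$$
\dot E_\rho=-\frac1{4\rho^2}\int\big(\sigma\,\Delta v+\operatorname{Im}\langle\psi_-,\Delta W\,\Delta\psi\rangle\big).
$$

As $\rho\to0$, the $W$ term tends to $\int\operatorname{Im}\langle\psi',W'\psi\rangle$. In the other term we write

$$
\sigma=\int_{X-\rho}^{X+\rho}j-\iint_{X-\rho<\xi_1<\xi_2<X+\rho}\operatorname{Im}\big\langle\psi'(\xi_1)-\psi'(\xi_2),\psi'(\xi_2)\big\rangle .
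$$

After moving $\Delta$ from $v$ onto the first part, that part contributes $\int vj'$ in the limit, because $j$ is $C^1$. The contribution of the second part is at most a constant times

$$
\|v\|_2\,\|\psi'\|_4\sup_{|\xi|\le2\rho}\|\psi'(\cdot+\xi)-\psi'\|_4 .
$$

In case (i) this tends to zero in $L^1(dt)$, by (B6) and dominated convergence. In case (ii) we use the exponents $(\infty,2,2)$ in place of $(2,4,4)$.

For each $t$, the quantity $E_\rho(t)$ converges to the kinetic energy, finite or not. Integrating in time and letting $\rho\to0$ proves (14). It also shows that $\psi\in L^\infty H^1_0$. ∎

## References

[1] E. Runge and E. K. U. Gross, Phys. Rev. Lett. **52**, 997 (1984).

[2] R. van Leeuwen, Phys. Rev. Lett. **82**, 3863 (1999).

[3] N. T. Maitra, T. N. Todorov, C. Woodward and K. Burke, Phys. Rev. A **81**, 042525 (2010).

[4] S. Fournais, J. Lampart, M. Lewin and T. Østergaard Sørensen, Phys. Rev. A **93**, 062510 (2016).

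[5] M. Farzanehpour and I. V. Tokatly, Phys. Rev. B **86**, 125130 (2012).

[6] M. Ruggenthaler and R. van Leeuwen, Europhys. Lett. **95**, 13001 (2011).

[7] M. Ruggenthaler, K. J. H. Giesbertz, M. Penz and R. van Leeuwen, *Density-potential mappings in quantum dynamics*, arXiv:1203.5894.

[8] M. Ruggenthaler, M. Penz and R. van Leeuwen, J. Phys.: Condens. Matter **27**, 203202 (2015).

[9] A. B. Lauritsen, M. Lewin and J. Oldenburg, *The inverse problem of time-dependent density functional theory on the torus*, arXiv:2609.08984; see also arXiv:2609.08983.

[10] A. B. Lauritsen, M. Lewin and J. Oldenburg, *Sobolev theory for the inverse problem of time-dependent density functional theory on the torus*, arXiv:2611.22942.

[11] G. Hunter, Int. J. Quantum Chem. **29**, 197 (1986); A. Schild and E. K. U. Gross, Phys. Rev. Lett. **118**, 163202 (2017).

[12] H. Hasimoto, J. Fluid Mech. **51**, 477 (1972).

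[13] N.-H. Chang, J. Shatah and K. Uhlenbeck, Comm. Pure Appl. Math. **53**, 590 (2000).

[14] C.-L. Terng and K. Uhlenbeck, *Schrödinger flows on Grassmannians*, arXiv:math/9901086.

[15] A. Nahmod, J. Shatah, L. Vega and C. Zeng, *Schrödinger maps and their associated frame systems*, arXiv:math/0612481.

[16] S. Gustafson and E. Koo, *Global well-posedness for 2D radial Schrödinger maps into the sphere*, arXiv:1105.5659.

[17] A. B. Lauritsen, M. Lewin and J. Oldenburg, *Well-posedness of the geometric time-dependent Kohn-Sham equations on the torus*, arXiv:2612.07267.

[18] R. L. Jerrard and D. Smets, *On Schrödinger maps from $T^1$ to $S^2$*, arXiv:1105.2736.

[19] V. I. Yudovich, USSR Comput. Math. Math. Phys. **3**, 1407 (1963).

[20] R. S. Phillips, Trans. Amer. Math. Soc. **74**, 199 (1953).

[21] J. E. Harriman, Phys. Rev. A **24**, 680 (1981).

[22] A. E. Ingham, Math. Z. **41**, 367 (1936).
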